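\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem*{que*}{Question}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Max}{{\rm Max}}

\begin{document}
\title[Maximizing the core entropy on strata]{To Maximize the Core Entropy over Every Stratum of Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The primitive majors of degree $d$ fall into strata $\Pi(s_1,\ldots,s_r)$, which model the polynomials whose $r$ distinct critical points have local degrees $s_1,\ldots,s_r$. Gao and Tiozzo asked for the maximum of the core entropy on each stratum and for the polynomials that achieve it. We answer this question for every stratum in every degree. The maximum is $\log(r+1)$, and the maximizers are given by explicit restrictions on the base $d$ digits of their critical values. Unless all $s_i$ equal $2$, they form a Cantor set together with finitely many isolated points. We compute the dimension of the former and the number of the latter. For any polynomial with a connected Julia set and $r$ distinct critical points, we prove that the biaccessible angles have Hausdorff dimension at most $\log(r+1)/\log d$. The polynomials for which equality holds correspond bijectively to the maximizers.
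\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction and Main Results}

We fix a degree $d\ge2$ and consider monic centered polynomials $f$ with a connected Julia set $J$. Our goal is to find how large the core entropy can be when the local degrees of the critical points are prescribed, and to list all the polynomials at which it is largest. The Julia set need not be locally connected, and neutral cycles are allowed. Throughout, $\bbT=\bbR/\bbZ$ and $\sigma(\theta)=d\theta$.

Let us first recall the background. Thurston defined the {\bf core entropy} of a post-critically finite (shortly, PCF) polynomial as the topological entropy of its restriction to the Hubbard tree. He also proposed the following combinatorial parameter space \cite{Thurston20}.

\begin{defi}\label{def:major}
A {\bf primitive major} (shortly, a major) is a collection $m=\{\ell_1,\ldots,\ell_r\}$ of subsets of $\bbT$, called {\bf leaves}, with three properties. First, their convex hulls in the closed disk are disjoint. Second, each $\sigma(\ell_i)$ is a single angle $v_i$. Third, the sizes $s_i=\#\ell_i\ge2$ satisfy $\sum(s_i-1)=d-1$. The {\bf stratum} $\Pi(\bs)$ consists of the majors with a given multiset of sizes $\bs=\{s_1,\ldots,s_r\}$.
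\end{defi}

The points of the leaves are called {\bf vertices}. The convex hulls cut the disk into $d$ regions, whose intersections with $\bbT$ we call {\bf chambers}. Every chamber is a finite union of open arcs of total length $1/d$ \cite[\S3.1]{GT}.

Gao and Tiozzo \cite{GT} proved that the core entropy extends from the rational majors to a continuous function $h$ on the space of all majors of degree $d$. The case $d=2$ is due to Tiozzo \cite{Tiozzo16} and to Dudko and Schleicher \cite{DS}, who also located the local maxima. In higher degrees, the following was left open.

\begin{que*}[{\cite[\S1.4]{GT}}]
How large can $h$ be on a given stratum? Which polynomials attain the largest value, and how many of them are there?
\end{que*}

It is noted in \cite{GT} that the maximum is $\log d$ on the whole space and $\log2$ on the cubic stratum $\Pi(3)$. The closest earlier work is that of Kewarth \cite{Kewarth}, who showed that $h$ has $d-1$ global maxima and that its maxima on the unicritical stratum form a Cantor set. These are the two extreme cases $r=d-1$ and $r=1$. To our knowledge, the question has remained open for $1<r<d-1$. We will settle it for all strata.

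\begin{defi}\label{def:depth}
A leaf $\ell$ {\bf separates} two angles if they lie in different components of $\bbT\setminus\ell$. The {\bf depth} of a major is the largest number of its leaves that separate one pair of angles. Two majors have the same {\bf shape} if an orientation preserving homeomorphism of $\bbT$ carries one to the other.
\end{defi}

Each stratum splits into finitely many shapes, and the depth is constant on each shape. Our first result gives the maximum on this finer partition.

\begin{Thm}\label{theo:value}
On every shape of depth $k$, the maximum of $h$ is $\log(k+1)$. On every stratum $\Pi(s_1,\ldots,s_r)$, the maximum of $h$ is $\log(r+1)$.
\end{Thm}

The upper bound here is a simple count; the point is that it is always attained. Let $\Max(\bs)$ be the set of $m\in\Pi(\bs)$ with $h(m)=\log(r+1)$, and call its elements {\bf maximizers}. To describe them we need some further terminology.

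\begin{defi}\label{def:pattern}
A {\bf pattern} $\bp$ for $\bs$ consists of the following data:
\begin{itemize}
\item[(1)] an arrangement $(s_1,\ldots,s_r)$ of the multiset $\bs$ as a sequence;
\item[(2)] integers $p_1,\ldots,p_{r-1}$ with $p_1=0$ and $0\le p_i\le s_i-2$;
\item[(3)] an alternating sequence $e_1,\ldots,e_r$ of zeros and ones, with $e_1=1$ if $r$ is odd.
\end{itemize}
Set $\alpha=s_1-1$. Set $\beta=s_r-1$ if $r\ge2$ and $\beta=1$ if $r=1$. Define integers by
\begin{equation}\label{eq:n}
n_1=\alpha-e_1,\qquad n_{i+1}=n_i+p_i+e_i,\qquad b=n_r+e_r .
\end{equation}
Let $D_0=\{0,\ldots,\alpha-1\}$ and $D_1=\{b,\ldots,b+\beta-1\}$. Let $\pi(0)=1-e_1$ and $\pi(1)=1-e_r$. The two {\bf end sets} of $\bp$ are
\begin{equation}\label{eq:Lambda}
\Lambda_\varepsilon=\Big\{\sum_{n\ge0}a_nd^{-n-1}:\ a_n\in D_{\pi^n(\varepsilon)}\Big\}\subset\bbR,\qquad \varepsilon=0,1 .
\end{equation}
\end{defi}

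Given $w=(w_1,\ldots,w_r)\in\Lambda_{e_1}\times\cdots\times\Lambda_{e_r}$, put $t_i=(n_i+w_i)/d$. We will see that there is a unique major $m(\bp,w)$ of depth $r$, with $\#\ell_i=s_i$, whose vertices in $[t_1-\frac\alpha d,\,t_r+\frac\beta d]$ are
\[
t_1-\tfrac\alpha d,\ldots,t_1\in\ell_1,\qquad
t_i,\ldots,t_i+\tfrac{p_i}d\in\ell_i\ \ (1<i<r),\qquad
t_r,\ldots,t_r+\tfrac\beta d\in\ell_r ,
\]
each list having step $1/d$. It satisfies $v_i=w_i$ modulo $1$.

\begin{Thm}\label{theo:locus}
The maximizers in $\Pi(\bs)$ are exactly the majors $m(\bp,w)$ rotated by $\frac{j}{d-1}$, where $0\le j\le d-2$. Each of them comes from one triple $(\bp,w,j)$ if $r$ is odd and from two if $r$ is even. Moreover, the following hold.
\begin{itemize}
\item[(1)] $\Max(\bs)$ is the disjoint union of a Cantor set and $N(\bs)$ isolated points. The Cantor set is absent if and only if all $s_i$ equal $2$.
\item[(2)] With the sums taken over the arrangements of $\bs$,
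\[
N(\bs)=(d-1)\prod_{i=1}^r(s_i-1)\times
\begin{cases}
\sum_{s_1=2}\,(s_r-1)^{(r-1)/2}& \text{if $r$ is odd},\\[2pt]
\sum_{s_1=s_r=2}\,1& \text{if $r$ is even}.
\end{cases}
\]
\item[(3)] Let $s\ge s'\ge\cdots$ be the sizes in decreasing order. With the vertices as coordinates,
\[
\dim_H\Max(\bs)=\frac{r}{\log d}\times
\begin{cases}
\log(s-1)& \text{if $r$ is odd},\\[2pt]
\frac12\log\big((s-1)(s'-1)\big)& \text{if $r$ is even}.
\end{cases}
\]
\end{itemize}
\end{Thm}

\begin{rema}
For $r=d-1$ and for $r=1$ we recover the two results of \cite{Kewarth}. In $\Pi(2,2)$ the formulas give $\{\{\frac56,\frac16\},\{\frac13,\frac23\}\}$ and $\{\{\frac1{12},\frac5{12}\},\{\frac7{12},\frac{11}{12}\}\}$, the two cubic maxima displayed in \cite[\S1.3]{GT}. The quartic stratum $\Pi(3,2)$ has a Cantor set of maximizers, of dimension $\frac12$. The two kinds of behavior first occur together in the quintic stratum $\Pi(3,2,2)$, which has $24$ isolated maximizers and a Cantor set of dimension $3\log2/\log5$.
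\end{rema}

The third result is about the polynomials themselves.

\begin{defi}\label{def:extremal}
Let $B(f)$ be the set of {\bf biaccessible angles}, that is, of those $\theta\in\bbT$ whose external ray lands together with another one. If $f$ has $r$ distinct critical points in $\bbC$, we call it {\bf extremal} provided that $\dim_HB(f)=\log(r+1)/\log d$.
\end{defi}

For PCF polynomials, $\log d\cdot\dim_HB(f)$ is the core entropy; see \cite[\S1.1]{GT} and \cite{BS,Tiozzo15}. This quantity is therefore a natural substitute for the core entropy of a general $f$. When $J$ is not an interval, Smirnov \cite{Smirnov} and Zdunik \cite{Zdunik} proved that $B(f)$ has measure zero (see also Zakeri \cite{Zakeri} for $d=2$), and Meerkamp and Schleicher \cite{MS} proved that $\dim_HB(f)<1$.

\begin{Thm}\label{theo:poly}
If $f$ has a connected Julia set and $r$ distinct critical points, then
\[
\dim_HB(f)\le\frac{\log(r+1)}{\log d}.
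\]
If $f$ is extremal, then $J$ is a dendrite, no critical point is recurrent, and the sets of angles landing at the critical points form a major $m_f$. For every $\bs$, the map $f\mapsto m_f$ is a bijection from the monic centered extremal polynomials with local degrees $\bs$ onto $\Max(\bs)$.
\end{Thm}

\begin{rema}
An extremal $f$ is PCF exactly when $m_f$ is rational. Rational points are dense in the sets \eqref{eq:Lambda}. Hence a stratum contains infinitely many PCF polynomials of maximal core entropy as soon as one critical point is multiple. If all critical points are simple, there are just $d-1$ extremal polynomials. They must be the $d-1$ monic centered polynomials whose Julia set is an interval, so Theorem \ref{theo:poly} contains the result of \cite{MS} quoted above.
\end{rema}

Section \ref{sec:comb} is combinatorial and proves Theorems \ref{theo:value} and \ref{theo:locus}. Section \ref{sec:poly} works in the dynamical plane and proves Theorem \ref{theo:poly}. The main intermediate steps are stated as Theorems \ref{theo:saturated} to \ref{theo:realization}.

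\section{Combinatorial Theory of Maximizers}\label{sec:comb}

Subsection \ref{sub:algorithm} shows that the entropy is maximal exactly when Thurston's algorithm, started at a suitable pair, branches as much as possible at every step. Subsection \ref{sub:shape} constructs such majors in each shape. Subsection \ref{sub:stratum} shows that, in depth $r$, there are no others.

\subsection{Thurston's Algorithm and Saturated Pairs}\label{sub:algorithm}

Let $m=\{\ell_1,\ldots,\ell_r\}$ be a major of depth $k$. Given two angles $x,y$, let $\ell_{i_1},\ldots,\ell_{i_t}$ be the leaves that separate them, in the order in which the chord from $x$ to $y$ meets their convex hulls. The {\bf children} of $(x,y)$ are the $t+1$ pairs
\[
(\sigma x,v_{i_1}),\quad (v_{i_1},v_{i_2}),\quad\ldots,\quad (v_{i_t},\sigma y).
\]
If $t=0$, the only child is $(\sigma x,\sigma y)$.

Now treat the post-critical angle $\sigma^{n-1}v_i$ as a formal symbol $(i,n)$, of {\bf age} $n\ge1$. Let $\Gamma$ be the directed graph whose nodes are the unordered pairs of symbols, with one edge from each node to each of its children. Let $C_n$ be the number of closed paths of length $n$ in $\Gamma$. The continuous extension of the core entropy constructed in \cite{GT} is
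\[
h(m)=\limsup_{n\to\infty}\frac1n\log\max\{C_n,1\}.
\]

\begin{defi}
A pair of angles is {\bf full} if it is separated by $k$ leaves. It is {\bf saturated} if it is full and so are all its descendants.
\end{defi}

\begin{theo}\label{theo:saturated}
We have $h(m)\le\log(k+1)$, and the following are equivalent:
\begin{itemize}
\item[(1)] $h(m)=\log(k+1)$;
\item[(2)] for every $n$, there is a pair whose descendants of generations $0,\ldots,n$ are all full;
\item[(3)] there is a saturated pair.
\end{itemize}
\end{theo}

\begin{proof}
A symbol of age $a\ge2$ in the target of an edge comes from a symbol of age $a-1$ in its source. So a closed path that carries a symbol of age $a$ carries symbols of all the ages $1,\ldots,a$. If the path has length $n$, this gives $a\le2n$. Hence closed paths of length $n$ start from at most $(2nr)^2$ nodes. Since at most $k+1$ edges leave each node, $C_n\le(2nr)^2(k+1)^n$. This proves the inequality.

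Suppose that (2) fails for some $n$. Then at most $(k+1)^{n+1}-1$ paths of length $n+1$ leave each node, and the same count gives $h(m)<\log(k+1)$. Thus (1) implies (2).

If $(x,y)$ and its first child $(\sigma x,v_i)$ are full, then the last child of the latter has the form $(v_j,\sigma v_i)$. There are finitely many pairs of this form. Under (2), one of them has only full descendants for arbitrarily many generations, so it is saturated. Thus (2) implies (3).

Assume (3), and let $S$ be the finite set of nodes $\{(j,1),(i,2)\}$. By the previous paragraph, some node is saturated. Start a random walk there, choosing each outgoing edge with probability $1/(k+1)$. At every time $n\ge2$ the walk is in $S$ with probability at least $(k+1)^{-2}$. So some saturated node $u\in S$ has an infinite expected number of visits, and its return probabilities $P^n(u,u)$ have an infinite sum. Since $C_n\ge(k+1)^nP^n(u,u)$, we obtain (1).
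\end{proof}

\subsection{The Maximum on a Given Shape}\label{sub:shape}

We begin by choosing coordinates. Suppose first that $r\ge2$, so that $k\ge2$. Fix a full pair and renumber the leaves so that it is separated by $\ell_1,\ldots,\ell_k$, in this order. We call this sequence a {\bf chain}.

Let $A_0$ be the union of the $\alpha=s_1-1$ components of $\bbT\setminus\ell_1$ that do not contain $\ell_2$. Let $A_1$ be the union of the $\beta=s_k-1$ components of $\bbT\setminus\ell_k$ that do not contain $\ell_{k-1}$. We call $A_0$ and $A_1$ the two {\bf sides}. They contain no leaf, because $k$ is the depth. So each of their components is a chamber, and has length $1/d$.

When $r=1$, we take any one chamber as $A_1$ and the union of the other chambers as $A_0$. Here $k=1$, $\alpha=d-1$ and $\beta=1$.

In both cases, choose $t_1\in\bbR$ so that $A_0$ lifts to $(t_1-\frac\alpha d,t_1)$ with the vertices removed. For $1<i\le k$, let $t_i$ be the first lift of a vertex of $\ell_i$ after $t_1$. The two sides then lift to
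\begin{equation}\label{eq:sides}
\widetilde A_0=\big(t_1-\tfrac\alpha d,\,t_1\big)\setminus\big(t_1+\tfrac1d\bbZ\big),\qquad
\widetilde A_1=\big(t_k,\,t_k+\tfrac\beta d\big)\setminus\big(t_k+\tfrac1d\bbZ\big).
\end{equation}

\begin{lemm}\label{lem:coordinates}
There are integers $p_1,\ldots,p_{k-1}\ge0$, which depend only on the shape and the chain, such that
\begin{equation}\label{eq:gaps}
0<d(t_{i+1}-t_i)-p_i<1\qquad(1\le i<k)
\end{equation}
and
\begin{equation}\label{eq:room}
\alpha+\beta+(k-1)+\sum p_i\le d .
\end{equation}
Any real numbers $t_1,\ldots,t_k$ that satisfy \eqref{eq:gaps} are the coordinates of a major of the same shape. If $k=r$ this major is unique, and the shapes with a chain correspond bijectively to the data (1) and (2) of Definition \ref{def:pattern}.
\end{lemm}

\begin{proof}
The leaves $\ell_i$ and $\ell_{i+1}$ border a common chamber. The interval $(t_i,t_{i+1})$ consists of a nonempty proper part of that chamber, a number $p_i$ of whole chambers, and finitely many vertices. This gives \eqref{eq:gaps}. Counting chambers gives \eqref{eq:room}.

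Give new positive lengths to the arcs between consecutive vertices of $m$, keeping the total length of each chamber equal to $1/d$. An arc between two vertices of one leaf is made of whole chambers, so its length is still a multiple of $1/d$. Hence we get a major of the same shape. By this operation and a rotation we can reach any coordinates allowed by \eqref{eq:gaps}.

Suppose that $k=r$. Then the chamber between $\ell_i$ and $\ell_{i+1}$ has exactly two arcs, and every other chamber has one. So the coordinates determine the major. For $1<i<r$, the leaf $\ell_i$ borders $s_i-2$ chambers with one arc, and any number $p_i$ of them may lie in $(t_i,t_{i+1})$. No such chamber lies in $(t_1,t_2)$.
\end{proof}

Fix an alternating sequence $e_1,\ldots,e_k$, with $e_1=1$ if $k$ is odd. Define $n_i$, $b$, $D_\varepsilon$, $\pi$ and $\Lambda_\varepsilon$ as in Definition \ref{def:pattern}, with $k$ in place of $r$. For sets $X_0,X_1\subset\bbR$, write $X_0\prec X_1$ if $0<y-x<1$ for all $x\in X_0$ and $y\in X_1$. The next lemma will be used both to construct maximizers and to classify them.

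\begin{lemm}[{\bf Digit Lemma}]\label{lem:digit}
Let $X_0\prec X_1$ and $w_i\in X_{e_i}$. Let $t_i=(n_i'+w_i)/d$, where the $n_i'$ are integers and $n_1'=n_1$.
\begin{itemize}
\item[(1)] The inequalities \eqref{eq:gaps} hold if and only if $n_i'=n_i$ for all $i$.
\item[(2)] If they hold, then for $y\in X_{\pi(\varepsilon)}$ and $a\in\bbZ$ the number $(a+y)/d$ lies in $\widetilde A_\varepsilon$ if and only if $a\in D_\varepsilon$.
\end{itemize}
\end{lemm}

\begin{proof}
Since $X_0\prec X_1$, we have $0<e_i+y-w_i<1$ for every $y\in X_{1-e_i}$. The first assertion now follows from
\[
d(t_{i+1}-t_i)-p_i=(n_{i+1}'-n_i'-p_i-e_i)+(e_i+w_{i+1}-w_i).
\]
For $x=(a+y)/d$ we have
\[
d(x-t_1)+\alpha=a+(e_1+y-w_1),\qquad d(x-t_k)=(a-b)+(e_k+y-w_k).
\]
As $\pi(0)=1-e_1$ and $\pi(1)=1-e_k$, the second assertion follows from \eqref{eq:sides}.
\end{proof}

\begin{prop}\label{prop:construction}
We have $\Lambda_0\prec\Lambda_1$. For any $w_i\in\Lambda_{e_i}$, the numbers $t_i=(n_i+w_i)/d$ are the coordinates of a major of the given shape. For this major $\Lambda_\varepsilon\subset\widetilde A_\varepsilon$, and every pair with one angle in each end set is saturated.
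\end{prop}

\begin{proof}
By \eqref{eq:n}, $b=\alpha+\sum p_i+e_2+\cdots+e_k\ge\alpha$. By \eqref{eq:room}, $b+\beta\le d$, and equality forces $e_k=1$. So all the digits lie in $\{0,\ldots,d-1\}$. The digit $d-1$ can only belong to $D_1$, and in that case $\pi(1)=0$. Thus it never occurs twice in a row. It follows that $\Lambda_0\subset[0,\alpha/d)$ and $\Lambda_1\subset[b/d,1)$, so $\Lambda_0\prec\Lambda_1$.

Apply Lemma \ref{lem:digit} with $X_\varepsilon=\Lambda_\varepsilon$. Its first part and Lemma \ref{lem:coordinates} provide the major. Since $\Lambda_\varepsilon=(D_\varepsilon+\Lambda_{\pi(\varepsilon)})/d$, its second part gives $\Lambda_\varepsilon\subset\widetilde A_\varepsilon$.

Hence a pair $(x,y)\in\Lambda_0\times\Lambda_1$ is separated by $\ell_1,\ldots,\ell_k$, and by no other leaf since the depth is $k$. Its children are $(\sigma x,w_1)$, the pairs $(w_i,w_{i+1})$, and $(w_k,\sigma y)$. By the definitions of $\pi$ and $e_i$, each of them again has one angle in each end set.
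\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{theo:value}}]
The first assertion follows from Theorem \ref{theo:saturated} and Proposition \ref{prop:construction}. In $\Pi(\bs)$ every shape has depth at most $r$, and by Lemma \ref{lem:coordinates} some shape has depth $r$. This gives the second.
\end{proof}

\subsection{The Maximizers in a Stratum}\label{sub:stratum}

By Lemma \ref{lem:coordinates} and Proposition \ref{prop:construction}, the majors $m(\bp,w)$ are well defined and are maximizers. Rotation by $\frac1{d-1}$ commutes with $\sigma$, so it preserves $h$. It remains to prove the converse and to count.

\begin{proof}[{\bf Proof for Theorem \ref{theo:locus}}]
Let $m\in\Max(\bs)$. By Theorem \ref{theo:saturated}, it has depth $r$ and a saturated pair. Call an angle an {\bf end} if it belongs to a saturated pair. Every $v_i$ is an end.

{\bf Claim}. With a suitable choice of the sides, there is a sequence $e_1,\ldots,e_r$ as in Definition \ref{def:pattern} such that $v_i\in A_{e_i}$ and $\sigma$ sends each end in $A_\varepsilon$ to an end in $A_{\pi(\varepsilon)}$. There is one such choice if $r$ is odd, and there are two if $r$ is even.

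Suppose that $r\ge2$. The chain contains all the leaves, so it is unique up to reversal. A pair is full if and only if it has one angle on each side. Let $(x,y)\in A_0\times A_1$ be saturated. Its children are saturated. So the $v_i$ lie on the two sides alternately, $\sigma x$ is an end on the side opposite to $v_1$, and $\sigma y$ is an end on the side opposite to $v_r$. Reversing the chain replaces $e_1$ by $1-e_r$. If $r$ is odd, exactly one of the two orders therefore has $e_1=1$.

Suppose that $r=1$. For every end $x$, the pair $(\sigma x,v_1)$ is saturated. So we must take as $A_1$ the chamber containing $v_1$, and then $\sigma x\in A_0$. The Claim is proved.

Each choice in the Claim determines a pattern $\bp$. Let $w_i$ be the lift of $v_i$ in $\widetilde A_{e_i}$. Then $n_i'=dt_i-w_i$ is an integer. Subtracting $\frac{j}{d-1}$ from all the $t_i$ and $w_i$ lowers every $n_i'$ by $j$, and a change of the lift $t_1$ corresponds to a multiple $j$ of $d-1$. So there is a unique $j$ modulo $d-1$ such that, after rotating $m$ by $-\frac j{d-1}$, we can have $n_1'=n_1$. This normalization also determines the $w_i$.

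Since $\widetilde A_0\prec\widetilde A_1$, Lemma \ref{lem:digit} applies with $X_\varepsilon=\widetilde A_\varepsilon$. It shows that $n_i'=n_i$. Together with the Claim, it also shows that every end in $\widetilde A_\varepsilon$ equals $(a+y)/d$ for some $a\in D_\varepsilon$ and some end $y\in\widetilde A_{\pi(\varepsilon)}$. Iterating, we see that every end in $\widetilde A_\varepsilon$ belongs to $\Lambda_\varepsilon$. In particular $w_i\in\Lambda_{e_i}$, and the rotated major is $m(\bp,w)$. Conversely, by Proposition \ref{prop:construction}, every triple that produces $m$ arises in this way from one of the choices in the Claim. This proves the first part of the theorem.

For fixed $\bp$ and $j$, the vertices depend affinely on $w$. This dependence is injective. Indeed, two values of $w$ giving the same major would correspond to opposite orders of its chain, and then $\Lambda_0+\frac j{d-1}$ would lie on both sides. So $\Max(\bs)$ is a finite union of affine copies of the products $\Lambda_{e_1}\times\cdots\times\Lambda_{e_r}$.

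Such a product is obtained from the unit cube by repeated $d$-adic subdivision, keeping the same number of subcubes in all cubes of one generation. From the second step on, this number is $M=\alpha^r$ if $r$ is odd, since then $\pi\equiv0$. It is $M=(\alpha\beta)^{r/2}$ if $r$ is even, since then $\pi$ is a permutation. By the mass distribution principle, the product has dimension $\log M/\log d$. Maximizing over the patterns gives (3).

The product is a Cantor set if $M>1$ and is finite if $M=1$. For even $r$, reversal of the chain preserves $M$. So, for all $r$, the finite pieces are disjoint from the Cantor pieces. A finite union of Cantor sets is a Cantor set, and we obtain (1).

Each arrangement allows $\prod_{1<i<r}(s_i-1)$ choices of the $p_i$, and there are $d-1$ choices of $j$. If $r$ is odd, then $M=1$ means $s_1=2$, and the product has $\beta^{(r+1)/2}$ points. If $r$ is even, then $M=1$ means $s_1=s_r=2$, and the product is one point. In that case there are two choices of $e_1$, and each maximizer is counted twice. This gives (2).
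\end{proof}

\section{Polynomial Theory of Maximizers}\label{sec:poly}

Subsection \ref{sub:bound} proves the inequality in Theorem \ref{theo:poly}. Subsection \ref{sub:extremal} shows that every extremal polynomial gives a maximizer. Subsection \ref{sub:rigid} shows that the maximizer determines the polynomial, and Subsection \ref{sub:realize} shows that every maximizer occurs. We use the standard facts on external rays from \cite{Milnor} without further comment.

\subsection{Sectors and the Upper Bound}\label{sub:bound}

Let $f$ have a connected Julia set and $r$ distinct critical points. We estimate $\dim_HB(f)$ by counting families of ray pairs, in the spirit of \cite{BS,MS,Tiozzo15}.

Suppose that the rays at angles $\theta\ne\theta'$ land at one point $z$. Together with $z$, they cut the plane into two domains. The {\bf sector} $W=W(\theta,\theta')$ is the one that contains the rays with angles in the counterclockwise arc from $\theta$ to $\theta'$. We call $z$ its {\bf tip}, and the length $L\in(0,1)$ of that arc its {\bf width}. Since rays do not cross, two sectors are nested or disjoint whenever their open arcs are. If $dL\notin\bbZ$, the {\bf image sector} $W'=W(\sigma\theta,\sigma\theta')$ is defined, and its width is the fractional part of $dL$.

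The following lemma is a version of the sector count of Goldberg and Milnor \cite{GM}.

\begin{lemm}\label{lem:sector}
Let $dL\notin\bbZ$ and $q=\lfloor dL\rfloor$. Counted with multiplicity, a point of $W'$ has $q+1$ preimages in $W$, and a point outside $\overline{W'}$ has $q$. In particular, if $q=0$ then $f$ maps $W$ homeomorphically onto $W'$. If the tip is not critical, then $W$ contains exactly $q$ critical points, counted with multiplicity.
\end{lemm}

\begin{proof}
Truncate $W$ by a large equipotential. The image of its boundary is the boundary of the truncated $W'$, together with $q$ additional turns around an equipotential. The argument principle gives the number of preimages.

If the tip is not critical, glue $\overline W$ to $\bbC\setminus W'$ along their boundaries by means of $f$. The result is a plane, on which $f$ and the identity combine to a proper branched covering of $\bbC$ of degree $q+1$. It is unbranched along the seam. By the Riemann--Hurwitz formula it has $q$ critical points, and they all lie in $W$.
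\end{proof}

\begin{lemm}\label{lem:point}
The angles of the rays landing at any one point form a set of Hausdorff dimension zero.
\end{lemm}

\begin{proof}
An orbit in $J$ meets each critical point at most once. So, replacing the point $z$ by an iterate, we may assume that its orbit contains no critical point. Fix an angle $\theta_0$ landing at $z$, and consider the sectors $W(\theta_0,\theta)$ with tip $z$. They are nested. Their $n$-th image sectors are nested in the same order, because $f^n$ preserves the cyclic order of the rays at $z$.

By Lemma \ref{lem:sector}, each base $d$ digit of the width is the number of critical points in one of these image sectors. So each digit is monotone along the family and changes at most $r$ times. Hence $\lfloor d^nL\rfloor$ takes at most $rn+1$ values, and the angles $\theta$ are covered by $rn+1$ arcs of length $d^{-n}$.
\end{proof}

The points at which three or more rays land give disjoint inscribed triangles, so there are only countably many of them. Let $E$ be the union of the grand orbits of these points and of the critical points. This is a countable set. Call a sector {\bf regular} if its tip is not in $E$. The image of a regular sector is defined and is regular. The boundaries of two regular sectors are equal or disjoint.

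\begin{defi}
A {\bf nest} is a family of regular sectors that is totally ordered by inclusion. An {\bf $n$-lap} of a nest is a maximal subfamily on which $\lfloor d^nL\rfloor$ is constant. Let $N_n$ be the largest number of $n$-laps in a nest, and let $N_n=1$ if there is no regular sector.
\end{defi}

\begin{theo}\label{theo:bound}
For all $n\ge1$ we have $N_n\le(r+1)^n$ and $\displaystyle\dim_HB(f)\le\frac{\log N_n}{n\log d}$.
\end{theo}

\begin{proof}
The set of critical points in a sector increases along a nest. So $N_1\le r+1$ by Lemma \ref{lem:sector}.

Let $W_1\subset W_2$ lie in one $1$-lap. The arc of $W_2$ extends that of $W_1$ by some lengths $a$ and $a'$ at its two ends. Since $\lfloor dL\rfloor$ is the same for both, the arc of $W_2'$ extends that of $W_1'$ by $da$ and $da'$. So the images of the sectors in a $1$-lap form a nest, in the same order. The $n$-laps within the $1$-lap correspond to the $(n-1)$-laps of this nest. By induction, $N_{n+n'}\le N_nN_{n'}$. This proves the first inequality.

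Within an $n$-lap, each of the two boundary angles stays in an arc of length $d^{-n}$. So, for every $t\ge1$, the boundary angles of a nest are covered by $2N_n^{\,t}$ arcs of length $d^{-nt}$. Their dimension is at most $\log N_n/(n\log d)$.

Given rational angles $x$ and $y$, the regular sectors whose open arcs contain $x$ and whose closed arcs omit $y$ form a nest. These countably many nests contain all regular sectors. The remaining biaccessible angles land on $E$, and Lemma \ref{lem:point} applies to them.
\end{proof}

\subsection{Extremal Polynomials Are Semi-Hyperbolic}\label{sub:extremal}

A polynomial is {\bf semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in $J$. By Ma\~n\'e's theorem \cite{Mane}, it then has no Siegel disk and no Cremer point. We will need the following two results.

\begin{lemm}[{\cite[Theorem 1.1]{CJY}}]\label{lem:CJY}
If $f$ is semi-hyperbolic, then its basin of infinity is a John domain. Moreover, there are $\rho,C>0$ and $\lambda<1$ such that, for every disk $D$ of radius $\rho$ centered on $J$, each component of $f^{-n}(D)$ has diameter at most $C\lambda^n$.
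\end{lemm}

\begin{lemm}[{\cite{Jones}, see also \cite{JS}}]\label{lem:Jones}
A homeomorphism of the sphere that is conformal off the boundary of a John domain is a M\"obius map.
\end{lemm}

The boundary of a simply connected John domain is locally connected. So, if a semi-hyperbolic polynomial has a connected Julia set and no attracting cycle in $\bbC$, then $J$ is a dendrite and equals the filled Julia set.

\begin{defi}
We say that $f$ {\bf realizes} a major $m$ if $f$ is semi-hyperbolic, $J$ is a dendrite, and the leaves of $m$ are exactly the sets of all angles landing at the individual critical points.
\end{defi}

In this case one ray lands at each critical value, so the sizes of the leaves are the local degrees of the critical points.

\begin{theo}\label{theo:extremal}
An extremal polynomial realizes a maximizer.
\end{theo}

Let $f$ be extremal. By Theorem \ref{theo:bound}, $N_n=(r+1)^n$ for all $n$. So for each $n$ there is a nest consisting of $(r+1)^n$ sectors that lie in different $n$-laps. We call it an {\bf $n$-ladder}. A point is {\bf below} a ladder if it lies in the smallest sector, and {\bf above} it if it lies outside the closure of the largest.

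For $n\ge1$, an $n$-ladder has $r+1$ consecutive $1$-laps $F_0,\ldots,F_r$, and their images $F_0',\ldots,F_r'$ are $(n-1)$-ladders. Each passage from one $1$-lap to the next adds a critical point. So we can number the critical points so that the sectors in $F_i$ contain exactly $c_1,\ldots,c_i$. Let $s_i$ be the local degree at $c_i$. Let $W_i^-$ be the largest sector of $F_{i-1}$ and $W_i^+$ the smallest of $F_i$, with widths $L_i^\pm$.

\begin{lemm}\label{lem:ladder}
An $n$-ladder with $n\ge1$ has the following properties.
\begin{itemize}
\item[(1)] Its smallest width is less than $d^{-n}$, and its largest exceeds $1-d^{-n}$.
\item[(2)] Let $c_0$ be any point below it and $c_{r+1}$ any point above it. Then, for $0\le i\le r$, the point $f(c_i)$ is below $F_i'$ and $f(c_{i+1})$ is above $F_i'$.
\item[(3)] If $n\ge2$, then $L_i^+-L_i^-<(s_i-1)/d$.
\end{itemize}
\end{lemm}

\begin{proof}
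By Lemma \ref{lem:sector}, $\lfloor dL\rfloor$ equals $0$ on $F_0$ and $d-1$ on $F_r$. This gives (1) by induction. It also shows that the smallest sector, and the sector complementary to the largest, are mapped homeomorphically onto their image sectors. This gives (2) for $c_0$ and $c_{r+1}$.

Let $1\le i\le r$. Then $\lfloor dL_i^+\rfloor-\lfloor dL_i^-\rfloor=s_i-1$. The point $y=f(c_i)$ lies on the boundary of no regular sector. By Lemma \ref{lem:sector}, its number of preimages in $W_i^+\setminus W_i^-$ is
\[
s_i-1+\mathbf 1_{(W_i^+)'}(y)-\mathbf 1_{(W_i^-)'}(y).
\]
The point $c_i$ alone contributes $s_i$. So $y\in(W_i^+)'$ and $y\notin(W_i^-)'$, which completes (2).

If $n\ge2$, then by (1) the fractional part of $dL_i^+$ is less than $1/d$ and that of $dL_i^-$ exceeds $1-1/d$. Hence $d(L_i^+-L_i^-)<s_i-2+2/d\le s_i-1$.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{theo:extremal}}]
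By Lemma \ref{lem:ladder}(2), every post-critical point $f^t(c)$, with $t\ge1$, lies below an $n$-ladder for every $n$.

{\bf Claim 1}. Every critical point $c$ has a neighborhood that contains no post-critical point.

Choose a regular sector $W\ni f(c)$ of width less than $d^{-2}$. Let $V$ be the component of $f^{-1}(W)$ containing $c$. Suppose that a post-critical point $y$ lies in $V$, and take a $3$-ladder with $y$ below it. Each sector $X$ in its first $1$-lap $F_0$ contains $y$ but not $c$. So $\partial X$ meets $V$, and $\partial X'=f(\partial X)$ meets $W$. Since both sectors are regular, $\partial X'\subset W$. Hence the width of $X'$ is less than $d^{-2}$ or greater than $1-d^{-2}$. Thus $F_0'$ has at most two $2$-laps. But it is a $2$-ladder, with $(r+1)^2\ge4$ of them. This proves Claim 1.

{\bf Claim 2}. There is no attracting or parabolic cycle in $\bbC$.

Otherwise some bounded Fatou component, of period $p$, contains a critical point $c$. The point $f^p(c)$ lies below a $1$-ladder, hence in a sector that does not contain $c$. This is impossible, since the boundary of a sector misses every bounded Fatou component.

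By the two claims, $f$ is semi-hyperbolic and $J$ is a dendrite. Each critical value lies in sectors of arbitrarily small width, so exactly one ray lands there. Hence the angles landing at the critical points form a major $m$ with $r$ leaves, and $f$ realizes it.

Take an $n$-ladder with $n\ge2$, and angles $x,y$ whose rays lie below and above it, respectively. The leaf $\ell_i$ of $c_i$ lies in the two arcs by which the arc of $W_i^+$ extends that of $W_i^-$. An arc containing all of $\ell_i$ has length at least $(s_i-1)/d$. So, by Lemma \ref{lem:ladder}(3), $\ell_i$ meets both arcs. Therefore $\ell_1,\ldots,\ell_r$ separate $x$ from $y$, in this order. Thus $m$ has depth $r$ and $(x,y)$ is full.

By Lemma \ref{lem:ladder}(2), the rays of each child of $(x,y)$ lie below and above one of the ladders $F_i'$. By induction, all descendants of $(x,y)$ up to generation $n-2$ are full. Since $n$ is arbitrary, Theorem \ref{theo:saturated} gives $h(m)=\log(r+1)$.
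\end{proof}

\subsection{The Rigidity Theorem}\label{sub:rigid}

\begin{theo}[{\bf Rigidity Theorem}]\label{theo:rigid}
A maximizer is realized by at most one monic centered polynomial, and such a polynomial is extremal.
\end{theo}

We first check that the major determines which rays land together.

\begin{lemm}\label{lem:itinerary}
Let $f$ realize $m$. Two angles $\theta\ne\theta'$ land together if and only if there is $N\in\{0,1,\ldots,\infty\}$ such that $\sigma^n\theta$ and $\sigma^n\theta'$ lie in a common chamber for all $n<N$ and, when $N$ is finite, in a common leaf for $n=N$.
\end{lemm}

\begin{proof}
Angles that land at one non-critical point lie in one chamber, and those that land at one critical point lie in one leaf. So the condition is necessary.

Assume that the condition holds but that the landing points are different. Let $\gamma$ be the arc that joins them in $J$. The landing points of the angles in a component of $\bbT\setminus\ell_i$ form a path connected set that misses the critical point of $\ell_i$. So, if $\theta$ and $\theta'$ lie in one chamber, then $\gamma$ contains no critical point. In that case $f|_\gamma$ is a locally injective map from an arc to a dendrite, hence is injective. By induction, $f^n|_\gamma$ is injective for all finite $n\le N$. If $N$ is finite, this is a contradiction, since $f^N$ sends both ends of $\gamma$ to one critical point.

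If $N=\infty$, cover $J$ by finitely many continua, say $T$ of them, of diameter less than the constant $\rho$ in Lemma \ref{lem:CJY}. Each meets the arc $f^n(\gamma)$ in a connected set. Hence ${\rm diam}\,\gamma\le TC\lambda^n$ for all $n$, which is again a contradiction.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{theo:rigid}}]
For uniqueness we use the usual removability argument. Let $f$ and $g$ realize $m$. Their inverse B\"ottcher maps, normalized to be tangent to the identity at $\infty$, extend to continuous maps of the closed exterior disk onto the sphere. By Lemma \ref{lem:itinerary}, these two maps have the same fibers. So they induce a homeomorphism of the sphere that conjugates $f$ to $g$ and is conformal off the Julia set of $f$. By Lemmas \ref{lem:CJY} and \ref{lem:Jones} it is M\"obius, hence a translation. Both polynomials are centered, so $f=g$.

Now we estimate $\dim_HB(f)$ from below. View the end sets of $m$, after the rotation in Theorem \ref{theo:locus}, as subsets of $\bbT$. Let $\delta>0$ be the distance between them. Take a pair $(x,y)$ with one angle in each. Call the counterclockwise arc from $x$ to $y$ its {\bf upper arc}, and the complementary arc its {\bf lower arc}.

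The chord from $x$ to $y$ crosses $r+1$ regions of $m$. Each of the corresponding chambers meets the upper arc in one interval and the lower arc in one interval. The map $\sigma$ sends these two intervals bijectively onto the upper and the lower arc of the corresponding child.

Iterating, we attach to each word of length $n$ in $\{0,\ldots,r\}$ a closed upper interval and a closed lower interval. The upper intervals of level $n$ have disjoint interiors and lengths between $\delta d^{-n}$ and $d^{-n}$, and so do the lower ones. An infinite word $\omega$ thus determines two angles $\theta(\omega)$ and $\theta'(\omega)$, and both maps $\theta,\theta'$ are at most two-to-one.

For all but countably many $\omega$, neither angle is $x$, $y$ or an iterated preimage of a vertex. For such $\omega$ the two angles are distinct, and their iterates always lie in a common chamber. So $\theta(\omega)\in B(f)$ by Lemma \ref{lem:itinerary}. The image of the uniform Bernoulli measure under $\theta$ is therefore carried by $B(f)$. It gives mass at most $(3+1/\delta)(r+1)^{-n}$ to any arc of length $d^{-n}$. Hence $\dim_HB(f)\ge\log(r+1)/\log d$, and Theorem \ref{theo:bound} gives equality.
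\end{proof}

\subsection{The Realization Theorem}\label{sub:realize}

\begin{theo}[{\bf Realization Theorem}]\label{theo:realization}
Every maximizer is realized by a monic centered polynomial.
\end{theo}

The {\bf itinerary} of an angle whose orbit avoids the vertices is the sequence of chambers that it visits. Every angle $\theta$ has two {\bf one-sided itineraries}, which record the chambers immediately to the left and to the right of the points $\sigma^n\theta$. We use the following consequence of a theorem of Kiwi.

\begin{lemm}[{\cite[Theorem 1]{Kiwi}}]\label{lem:Kiwi}
Suppose that no vertex of $m$ has a periodic one-sided itinerary. Then there is a monic centered polynomial of degree $d$, with a connected Julia set and with all cycles in $\bbC$ repelling, for which any two rational angles with the same itinerary land together.
\end{lemm}

\begin{proof}[{\bf Proof for Theorem \ref{theo:realization}}]
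Let $m$ be a maximizer, with sides $A_0$ and $A_1$. By Theorem \ref{theo:locus} and Proposition \ref{prop:construction}, its post-critical angles lie in a compact subset $\Lambda$ of $A_0\cup A_1$, and they have the following property.
\begin{itemize}
\item[$(*)$] If $x$ is a post-critical angle and $\theta$ is an endpoint of the chamber containing $x$, then $\sigma x$ and $\sigma\theta$ lie on opposite sides.
\end{itemize}

Suppose that a vertex $\theta$ had a one-sided itinerary of period $p$. Then $\theta$ would be an endpoint of the chamber containing $x=\sigma^p\theta$, while $\sigma x$ and $\sigma\theta$ would lie in one chamber. This contradicts $(*)$. So Lemma \ref{lem:Kiwi} provides a polynomial $f$. We show in three steps that it realizes $m$.

{\bf Step 1}. We find thin sectors around the angles $v_i$.

There are two angles $\eta,\eta'$ in one chamber that are fixed or exchanged by $\sigma$, and that separate the post-critical angles in $A_0$ from those in $A_1$. Indeed, if $r\ge2$, the two arcs of the chamber between $\ell_1$ and $\ell_2$ are mapped onto the two components of $\bbT\setminus\{v_1,v_2\}$. Each of these components contains the closure of one of the two arcs, so we find one such angle in each arc. If $r=1$, each of the two components of $A_1\setminus\{v_1\}$ is mapped over the other, and their endpoints are not periodic. So we find one such angle in each component.

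Let $I_{i,n}$ be the component of $\bbT\setminus\sigma^{-n}\{\eta,\eta'\}$ that contains $v_i$. These arcs decrease with $n$, and $I_{i,n}$ has length less than $d^{-n}$. The closure of $\sigma^n(I_{i,n})$ contains post-critical angles from one side only. If the closure of $\sigma^{t+1}(I_{i,n})$ has this property, then by $(*)$ the closure of $\sigma^t(I_{i,n})$ lies in the chamber of $\sigma^tv_i$, and so has the property too. By downward induction on $t$, the two endpoints of $I_{i,n}$ have the same itinerary. They are rational, so $I_{i,n}$ is the arc of a sector $W_{i,n}$ of $f$.

Only finitely many rays land at a preperiodic point of $f$. So for large $n$ the tip of $W_{i,n}$ is not a critical value. From now on, $n$ is large.

{\bf Step 2}. We locate the critical points.

Let $\theta_1,\ldots,\theta_{s_i}$ be the vertices of $\ell_i$ in cyclic order. Let $q_t/d$ be the length of the arc from $\theta_t$ to $\theta_{t+1}$, so that $\sum q_t=d$. Let $(\theta_t^-,\theta_t^+)$ be the component of $\sigma^{-1}(I_{i,n})$ containing $\theta_t$. The angles $\theta_t^+$ and $\theta_{t+1}^-$ lie in one chamber and map to the endpoints of $I_{i,n}$. So they have the same itinerary, and they bound a sector $X_t=W(\theta_t^+,\theta_{t+1}^-)$.

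These $s_i$ sectors are disjoint, their tips are not critical, and each has the image sector $\bbC\setminus\overline{W_{i,n}}$. For $X_t$ we have $\lfloor dL\rfloor=q_t-1$. By Lemma \ref{lem:sector}, together they contain $d-s_i$ critical points and all $d$ preimages of each point outside $\overline{W_{i,n}}$. Hence the interior $V_{i,n}$ of $\bbC\setminus\bigcup_tX_t$ contains $s_i-1$ critical points, and $f(V_{i,n})\subset W_{i,n}$.

The sets $V_{1,n},\ldots,V_{r,n}$ are disjoint, and they decrease with $n$. Since $\sum(s_i-1)=d-1$, every critical point $c$ has an index $i=i(c)$ such that $c\in V_{i,n}$ for all large $n$.

{\bf Step 3}. We identify the rays at the critical points.

Fix $n_0$ so large that, for $n=n_0$, the closed arcs $[\theta_t^-,\theta_t^+]$ of all the leaves miss $\Lambda$. Let $c$ be critical, let $i=i(c)$, and let $u\ge0$. By Lemma \ref{lem:sector}, for large $n$ the point $f^{u+1}(c)$ lies in the sector with arc $\sigma^u(I_{i,n})$. As $n\to\infty$, this arc shrinks to the point $\sigma^uv_i\in\Lambda$. So the sector is eventually disjoint from every $V_{j,n_0}$. Thus no post-critical point lies in the neighborhood $\bigcup_jV_{j,n_0}$ of the critical set. All cycles are repelling, so $f$ is semi-hyperbolic and $J$ is a dendrite.

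Since $f(c)\in W_{i,n}$ for all large $n$, the only angle landing at $f(c)$ is $v_i$. Since $c\in V_{i,n}$, all angles landing at $c$ belong to $\ell_i$, and their number is the local degree at $c$. Let $d_1,\ldots,d_t$ be the local degrees of the critical points with index $i$. Then $\sum(d_a-1)=s_i-1$ and $\sum d_a\le s_i$. Hence $t=1$, and the angles landing at this critical point are exactly those of $\ell_i$.
\end{proof}

\begin{proof}[{\bf Proof for Theorem \ref{theo:poly}}]
The inequality is Theorem \ref{theo:bound}. By Theorem \ref{theo:extremal}, an extremal $f$ with local degrees $\bs$ has the stated properties, and $m_f\in\Max(\bs)$. The map $f\mapsto m_f$ is injective by Theorem \ref{theo:rigid}. It is surjective by Theorems \ref{theo:realization} and \ref{theo:rigid}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} H. Bruin and D. Schleicher, \emph{Hausdorff dimension of biaccessible angles for quadratic polynomials}, Fund. Math. 238 (2017).

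\bibitem{CJY} L. Carleson, P. W. Jones and J.-C. Yoccoz, \emph{Julia and John}, Bol. Soc. Brasil. Mat. 25 (1994), 1--30.

\bibitem{DS} D. Dudko and D. Schleicher, \emph{Core entropy of quadratic polynomials}, with an appendix by W. Jung, Arnold Math. J. 6 (2020); arXiv:1412.8760.

\bibitem{GT} Y. Gao and G. Tiozzo, \emph{The core entropy for polynomials of higher degree}, J. Eur. Math. Soc. 24 (2022). Section numbers refer to arXiv:1703.08703.

\bibitem{GM} L. R. Goldberg and J. Milnor, \emph{Fixed points of polynomial maps. Part II. Fixed point portraits}, Ann. Sci. \'Ecole Norm. Sup. 26 (1993), 51--98.

\bibitem{Jones} P. W. Jones, \emph{On removable sets for Sobolev spaces in the plane}, in: Essays on Fourier Analysis in Honor of Elias M. Stein, Princeton Univ. Press, 1995, 250--267.

\bibitem{JS} P. W. Jones and S. K. Smirnov, \emph{Removability theorems for Sobolev functions and quasiconformal maps}, Ark. Mat. 38 (2000), 263--279.

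\bibitem{Kewarth} J. Kewarth, \emph{Maximizing core entropy}, arXiv:2607.14933 (2026).

\bibitem{Kiwi} J. Kiwi, \emph{Combinatorial continuity in complex polynomial dynamics}, Proc. London Math. Soc. 91 (2005), 215--248.

\bibitem{Mane} R. Ma\~n\'e, \emph{On a theorem of Fatou}, Bol. Soc. Brasil. Mat. 24 (1993), 1--11.

\bibitem{MS} P. Meerkamp and D. Schleicher, \emph{Hausdorff dimension and biaccessibility for polynomial Julia sets}, Proc. Amer. Math. Soc. 141 (2013), 533--542.

\bibitem{Milnor} J. Milnor, \emph{Dynamics in One Complex Variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem{Smirnov} S. K. Smirnov, \emph{On supports of dynamical laminations and biaccessible points in polynomial Julia sets}, Colloq. Math. 87 (2001), 287--295.

\bibitem{Thurston20} W. P. Thurston, H. Baik, Y. Gao, J. H. Hubbard, K. A. Lindsey, L. Tan and D. P. Thurston, \emph{Degree-$d$-invariant laminations}, in: What's Next? The Mathematical Legacy of William P. Thurston, Princeton Univ. Press, 2020; arXiv:1906.05324.

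\bibitem{Tiozzo15} G. Tiozzo, \emph{Topological entropy of quadratic polynomials and dimension of sections of the Mandelbrot set}, Adv. Math. 273 (2015), 651--715.

\bibitem{Tiozzo16} G. Tiozzo, \emph{Continuity of core entropy of quadratic polynomials}, Invent. Math. 203 (2016), 891--921.

\bibitem{Zakeri} S. Zakeri, \emph{Biaccessibility in quadratic Julia sets}, Ergodic Theory Dynam. Systems 20 (2000), 1859--1883.

\bibitem{Zdunik} A. Zdunik, \emph{On biaccessible points in Julia sets of polynomials}, Fund. Math. 163 (2000), 277--286.

\end{thebibliography}

\end{document}
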